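\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{{\cal E}}
\newcommand{\Ha}{{\cal H}}
\newcommand{\m}{\mathfrak m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\medskip\noindent PROOF: }

\begin{document}
\title{When does second-order superintegrability force separation of variables?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in every dimension $n\ge3$, which second-order conformally
superintegrable systems with nondegenerate (abundant) potential admit
separation of variables, and we find all their separable coordinates. In
dimension three such systems are known to be multiseparable. We prove that
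this holds for all systems of signature $(n_+,n_-)$ if and only if
$\min(n_+,n_-)\le1$. Thus it is true for Riemannian and Lorentzian metrics in
every dimension, and false for complex metrics from dimension four on. We
exhibit second-order superintegrable Hamiltonians on flat space, with cubic
potential, that separate in no coordinates whatever. Canonical
transformations restore separability: for generic parameters every system is
canonically equivalent to a separable system of B\^ocher type. Hence the
quadratic algebras fall into finitely many families, indexed by the
partitions of $n+2$.
\end{abstract}

\section{Introduction}
The main link between special functions and superintegrable systems is
separation of variables. In two and three dimensions a second-order
superintegrable system with nondegenerate potential separates in several
coordinate systems \cite{KKM12,KKM34}, and its separated solutions are
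hypergeometric, Lam\'e or Heun functions and their relatives. Kalnins, Kress,
Miller and Post \cite{KKMP} gathered such systems into Laplace equations
$(\Delta_n+V)\Phi=0$ and proposed to organize special functions by classifying
these equations. The proposal rests on a principle stated in their
introduction: second-order superintegrability forces separability.

The classification for $n=3$ was completed by Capel and Kress \cite{CK}. For
arbitrary $n$, Kress, Sch\"obel and Vollmer \cite{KSV1,KSV2} developed the
structure theory of \emph{abundant} systems, the nondegenerate systems with the
maximal number of second-order symmetries. For $n=3$ these are all the
nondegenerate systems of \cite{KKMP}. In \cite{KSV1} they observe that most
known systems are multiseparable, and suggest that all may be, perhaps in a
broadened sense. Miller \cite{Miller} remarked that multiseparability can fail
for general second-order systems. For nondegenerate potentials with $n>3$ we
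know of no earlier proof or counterexample.

This paper decides the question for abundant systems in all dimensions. We
describe a system by a commutative algebra $A$ of dimension $n+2$ and prove
the following.
\begin{enumerate}
\item A system is separable if and only if each local factor of $A$ has
generators whose pairwise products vanish. It then separates in infinitely
many ways, and one formula gives all its separable coordinates
(Theorems \ref{webs} and \ref{criterion}).
\item All systems of signature $(n_+,n_-)$ are separable if and only if
$\min(n_+,n_-)\le1$. All complex systems are separable only for $n=3$
(Theorem \ref{signature}).
\item The six-dimensional Hamiltonian
\begin{equation}\label{six}
\sum_{i=1}^3(p_{y_i}p_{z_i}+y_iz_i)+y_1^3+y_2^3+y_3^3+y_1y_2y_3
\end{equation}
has eleven independent second-order constants of the motion, and six in
involution. It separates in no coordinates, orthogonal or not
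(Theorem \ref{single}).
\item For generic parameters, every system is carried to a separable one by an
algebraic canonical transformation. Its quadratic algebra depends only on a
partition of $n+2$ and on one number for each part (Theorem \ref{canonical}).
\end{enumerate}
So the principle is false as a statement about coordinates on the manifold, and
true as a statement about phase space.

Several tools are borrowed. Frobenius structures were attached to abundant
systems of constant curvature by Vollmer \cite{V1,V2}, who also studied
nilpotent examples. We use a version adapted to the polyspherical coordinates
of \cite{Bocher,KKMP}. Our separation equations follow Sklyanin's treatment of
the Gaudin model \cite{Sklyanin,Kuznetsov}. Orthogonal separable coordinates on
spaces of constant curvature are classified in \cite{SV,BKM}; our question is
which superintegrable potentials admit any. The proof of
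Theorem \ref{canonical} extends a decoupling of coadjoint orbits due to Boalch
\cite{Boalch} for $A=\C[t]/(t^N)$. We treat the classical Hamilton-Jacobi
equation throughout, and separation always has its usual additive meaning.

\section{The classical Laplace-type system in $n$ dimensions}
We take $n\ge3$. All objects are local and analytic, and they are complex unless
a signature is mentioned. A \emph{system} is a metric $g$ together with a vector
space of potentials $V$, each giving the equation
$\Ha\equiv g^{ij}p_ip_j+V=0$. A second-order conformal symmetry is a function
$K^{ij}p_ip_j+W$ whose Poisson bracket with $\Ha$ is a multiple of $\Ha$. The
system is \emph{abundant} if it has three properties.
\begin{itemize}
\item[(a)] The space of potentials has dimension $n+2$. The values of
$V,dV,\Delta V$ at a point are arbitrary, and the trace-free Hessian obeys
canonical equations $(\nabla^2V)_\circ=T(dV)+T_0V$.
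\item[(b)] The tensors $K$ that extend to a conformal symmetry for every $V$
take all trace-free values at a point. Thus their trace-free parts form a space
of the maximal dimension $(n-1)(n+2)/2$.
\item[(c)] For generic $V$, $2n-2$ of these symmetries are functionally
independent on $\Ha=0$.
\end{itemize}
Let $\Psi$ be the symmetric trace-free part of $-T/3$ at a point, and define
$\Psi_u$ by $\la\Psi_uv,w\ra=\Psi(u,v,w)$. We use the following result of
\cite{KSV2}, which for $n=3$ is contained in \cite{KKMP,CK}. \emph{An abundant
system is conformally flat. The curvature-type tensor $[\Psi_u,\Psi_v]$ has zero
Weyl part, and the value of $\Psi$ at one point determines the system up to a
local conformal transformation.}

Coordinates $u_1,\dots,u_n$ \emph{separate} the system if, for every $V$, an open
part of the hypersurface $\Ha=0$ is foliated by graphs $p_i=S_i'(u_i)$.
Coordinates that differ only by order and by changes $u_i\to f_i(u_i)$ define
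the same \emph{web}. Differentiating $\Ha=0$ along such a graph gives the
conditions of Levi-Civita \cite{LC}: for $i\ne j$,
\begin{equation}\label{LC}
\Ha_{p_i}\Ha_{p_j}\Ha_{u_iu_j}-\Ha_{p_i}\Ha_{u_j}\Ha_{u_ip_j}
-\Ha_{u_i}\Ha_{p_j}\Ha_{p_iu_j}+\Ha_{u_i}\Ha_{u_j}\Ha_{p_ip_j}=0.
\end{equation}
The hypersurface $\Ha=0$ is irreducible, so (\ref{LC}) holds on all of it.

\subsection{Two examples with nondegenerate potential}
\begin{example}\label{generic}\rm
On the cone $\sum_{i=1}^{n+2}x_i^2=0$ take $V=\sum a_i/x_i^2$. For $n=3$ this is
the generic system of \cite{KKMP}. It separates in cyclidic coordinates, the
roots $\lambda$ of $\sum x_i^2/(\lambda-e_i)=0$.
\end{example}
\begin{example}\label{cubic}\rm
Let $n=2m$, give the space of vectors $\xi=(y,z)\in\C^m\times\C^m$ the metric
$\la\xi,\xi\ra=2y\cdot z$, and let $C(y)$ be any cubic form. Take the potentials
spanned by $U=y\cdot z+C(y)$, its $n$ partial derivatives, and $1$. We shall see
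that this system is abundant. For $C=y_1^2y_2$ the potential is
$$a_0(y_1z_1+y_2z_2+y_1^2y_2)+a_1(z_1+2y_1y_2)+a_2(z_2+y_1^2)+a_3y_1+a_4y_2+a_5,$$
and this four-dimensional system will turn out to be nonseparable.
\end{example}

\subsection{Polyspherical coordinates and Frobenius algebras}
Let $A$ be a \emph{Frobenius algebra} of dimension $n+2$. This is a commutative
associative algebra with unit, with a linear form $\tau$ such that
$\la b,c\ra=\tau(bc)$ is nondegenerate. It is an orthogonal sum of local
algebras. In each of them the annihilator of the maximal ideal $\m$, called the
socle, is one-dimensional.

Our manifold is the set of lines through invertible vectors $x\in A$ with
$\tau(x^2)=0$. As in \cite{KKMP}, its phase space consists of the pairs
$(x,p)\in A\times A$, with one-form $\tau(p\,dx)$, subject to
$\tau(x^2)=\tau(xp)=0$ and taken modulo $(x,p)\to(cx,\,p/c+c'x)$. The
\emph{system of $A$} is
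\begin{equation}\label{model}
\Ha=\tau(p^2)+V_a=0,\qquad V_a=\tau(ax^{-2}),\qquad a\in A .
\end{equation}
Example \ref{generic} is the case $A=\C^{n+2}$. The substitution $x\to x_0x$
replaces $\tau$ by $\tau(x_0^2\,\cdot)$ and permutes the potentials. So we may
move any given point to $x=1$, and then $\tau(1)=0$. Choose $s$ with
$\tau(s)=1$, $\tau(s^2)=0$ and put $\E=\{1,s\}^\perp$. Then
\begin{equation}\label{chart}
x=1+\xi-\tfrac12\tau(\xi^2)s,\qquad \xi\in\E,
\end{equation}
defines Cartesian coordinates. At $\xi=0$ we have
\begin{equation}\label{jets}
V_a=\tau(a),\quad dV_a(v)=-2\tau(av),\quad
\nabla^2V_a(v,w)=6\tau(avw)+2\tau(as)\la v,w\ra .
\end{equation}

Next put $X=x^2$, $D=xp$, $P=p^2+ax^{-2}$, and write $X_b=\tau(bX)$ and so on.
The nonzero brackets are
\begin{equation}\label{sl2}
\{X_b,P_c\}=4D_{bc},\qquad\{X_b,D_c\}=2X_{bc},\qquad\{D_b,P_c\}=2P_{bc},
\end{equation}
those of $s\ell(2)\otimes A$. Set ${\bf v}_b=(X_b,D_b,P_b)$. The constraints,
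together with $\Ha=0$, say that ${\bf v}_1=0$. The functions
$$J_{bc}=\tfrac12(X_bP_c+X_cP_b)-D_bD_c$$
commute with $X_1,D_1,P_1$, so they are second-order conformal symmetries.
By (\ref{sl2}),
\begin{equation}\label{bracket}
\{J_{bb},J_{cc}\}={\rm const}\cdot\det({\bf v}_b,{\bf v}_c,{\bf v}_{bc}).
\end{equation}

\begin{lemma}\label{abundant}
The system of $A$ is abundant. At $x=1$ its tensor $\Psi$ is the trace-free part
of the form $\tau(uvw)$ on $\E$.
\end{lemma}
\pf We work at $x=1$, where $\ker\tau=\C1\oplus\E$. Let $e_k$ be an orthonormal
basis of $\E$. The element $6\sum e_k^2+2ns$ is not in $\ker\tau$, so by
(\ref{jets}) the values $V_a,dV_a,\Delta V_a$ are arbitrary and determine $a$. If
$\la v,w\ra=0$, then $vw=\sum\tau(vwe_k)e_k+c1$ for some $c$, and hence
$$\nabla^2V_a(v,w)=-3\sum\tau(vwe_k)\,dV_a(e_k)+6cV_a .$$
This gives (a) and the value of $\Psi$. For $b,c\in\E$ we have
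$J_{bc}=-\la b,p\ra\la c,p\ra$ at $x=1$, which gives (b).

The $J_{bc}$ form the Gram matrix of the vectors ${\bf v}_b\in\C^3$. Where
$X,D,P\in A$ are linearly independent, the Gram matrix determines them up to
$O(3,\C)$, and they determine $(x,p)$ up to finitely many choices. So on this
part of the $(2n+1)$-dimensional set ${\bf v}_1=0$ the $J_{bc}$ have rank
$2n-2$. Take $x=1$, $0\ne p\in\E$, any $P\in\ker\tau$ independent of $1$ and $p$,
and $a=P-p^2$. This gives such a point, and one persists for nearby $a$. This
proves (c). Q.E.D.

\begin{lemma}\label{normal}
Every abundant system is locally conformal to the system of some $A$. For a real
system of signature $(n_+,n_-)$ we can take $A$ real, of signature
$(n_++1,n_-+1)$.
\end{lemma}
\pf Let $\E$ be the tangent space at a point, and write
$(u\wedge v)w=\la v,w\ra u-\la u,w\ra v$. The Weyl condition says that
\begin{equation}\label{weyl}
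[\Psi_u,\Psi_v]+Qu\wedge v+u\wedge Qv=0
\end{equation}
for a self-adjoint $Q$. Put $B(u,v)=\Psi_vQu-\Psi_uQv$. Identify self-adjoint
operators with $S^2\E$, with product $\odot$. Then
$[\Psi_w,u\wedge v]=\Psi_wu\odot v-\Psi_wv\odot u$, and since $\Psi_uv=\Psi_vu$,
the Jacobi identity applied to (\ref{weyl}) gives
$$B(u,v)\odot w+B(v,w)\odot u+B(w,u)\odot v=0 .$$
Reducing modulo $u,v$ and using $n\ge3$, we see that $B(u,v)\in\spn(u,v)$. In a
basis, write $B(e_i,e_j)=\alpha_{ij}e_i-\alpha_{ji}e_j$. The same identity gives
$\alpha_{ij}=\alpha_{kj}$ for distinct $i,j,k$. So
$B(u,v)=\alpha(v)u-\alpha(u)v$ for a linear form $\alpha$.

Adjoin to $\E$ two null vectors $1,s$ orthogonal to it, with $\la1,s\ra=1$, and
call the resulting space $A$. For $u,v\in\E$ define self-adjoint operators by
$$M_u1=u,\qquad M_uv=\Psi_uv+\la u,v\ra s+\la Qu,v\ra1,\qquad
M_us=Qu+\alpha(u)1 .$$
The commutator $[M_u,M_v]$ kills $1$. It kills each $w\in\E$: the
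$s$-component vanishes because $\Psi$ is symmetric, the $\E$-component by
(\ref{weyl}), and the $1$-component by the formula for $B$. Being skew, it is
zero. So the $M_u$ generate a commutative algebra with cyclic vector $1$, and
evaluation at $1$ identifies this algebra with $A$. For $\tau=\la\cdot,1\ra$ we
get $\tau(bc)=\la b,c\ra$, and $\tau(uvw)=\Psi(u,v,w)$ on $\E$. By
Lemma \ref{abundant} and the result quoted from \cite{KSV2}, the system of $A$
is the given one. The construction is real if $\Psi$ is. Q.E.D.

\medskip
For a cubic $C(y)$ apply this construction to $\Psi(\xi,\xi,\xi)=-2C(y)$. Here
$\Psi_u\Psi_v=0$, so $Q$ and $\alpha$ vanish. We obtain a local algebra $A_C$ with
$\m=\E\oplus\C s$. Expanding $x^{-2}$ in the chart (\ref{chart}) gives $V_1=8U$,
$V_b=-2\partial_bU$ for $b\in\E$, and $V_s=1$. So Example \ref{cubic} is the system
of $A_C$.

\section{Theory of separable coordinates}
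\subsection{The integrability conditions for separation}
A \emph{frame} at the point $x_0$ is a set $v_1,\dots,v_n\in A$ such that
\begin{equation}\label{frame}
\tau(x_0^2v_i)=0,\qquad\tau(x_0^2v_i^2)\ne0,\qquad
v_iv_j\in\spn(1,v_i,v_j)\quad(i\ne j).
\end{equation}
We identify frames that differ by order and by changes $v_i\to cv_i+c'$. The
tangent vectors $x_0v_i$ are automatically orthogonal. Hence $1,v_1,\dots,v_n$
and $v_1^2$ form a basis of $A$, and a frame generates $A$. (Relations of the last
type in (\ref{frame}) also define Polishchuk's curves of arithmetic genus zero
\cite{Pol}.)

\begin{theorem}\label{webs}
The webs near $x_0$ that separate the system of $A$ are in one-to-one
correspondence with the frames at $x_0$. They are all orthogonal. The
coordinates belonging to a frame are the solutions $u_i$ near $0$ of
\begin{equation}\label{coords}
\tau\left(\frac{x^2v_i}{1+u_iv_i}\right)=0,\qquad i=1,\dots,n .
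\end{equation}
\end{theorem}
\pf We may assume that $x_0=1$, and we use the flat metric of (\ref{chart}).

Suppose the $u_i$ separate. Fix a point and a potential that vanishes there. At
$p=0$, condition (\ref{LC}) reads $g^{ij}V_iV_j=0$, where subscripts denote
$u$-derivatives. As $dV$ is arbitrary, $g^{ij}=0$ for $i\ne j$. Now take a null
covector with $p_ip_j\ne0$ and subtract the conditions (\ref{LC}) for $V$ and for
$2V$. This gives $V_{ij}=(\ln g^{jj})_iV_j+(\ln g^{ii})_jV_i$. Since
$\Gamma^i_{ij}=-\frac12(\ln g^{ii})_j$, we obtain
\begin{equation}\label{hess}
\nabla_i\nabla_jV=-3(\Gamma^i_{ij}V_i+\Gamma^j_{ij}V_j)
\quad\mbox{wherever }V=0 .
\end{equation}
Let $v_i\in\E$ be the vector $\partial/\partial u_i$ at $x=1$. By (\ref{jets}) and
(\ref{hess}), the element $v_iv_j-\Gamma^i_{ij}v_i-\Gamma^j_{ij}v_j$ is orthogonal to
every $a\in\ker\tau$. So it is a multiple of $1$, and the $v_i$ form a frame.

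The frame determines the web. The unit coordinate vectors $e_i$ of any orthogonal
web satisfy
$$\nabla_{e_i}e_j=\gamma_{ij}e_i\quad(i\ne j),\qquad
\nabla_{e_i}e_i=-\sum_{j\ne i}\gamma_{ij}e_j .$$
By (\ref{hess}), $\gamma_{ij}=-\frac13\nabla^2V(e_i,e_j)$ for any potential with
$V=0$ and $\nabla V=e_i$ at the point in question. By the canonical equations this
is a known function of the point and of $e_i,e_j$. So the $e_i$ solve a total
differential equation and are fixed by their initial values.

Conversely, take a frame and put $b_i(u)=v_i/(1+uv_i)$ for small $u$. Substitute
$v_i=b_i/(1-ub_i)$ in (\ref{frame}) and clear denominators. This shows that
\begin{equation}\label{bb}
b_i(u)b_j(u')\in\spn\big(1,b_i(u),b_j(u')\big)
\end{equation}
for $i\ne j$. The same holds for $i=j$ and $u\ne u'$, because
$b_i(u)-b_i(u')=(u'-u)b_i(u)b_i(u')$. Since $b_i'=-b_i^2$ and $\tau(v_i^2)\ne0$,
equation (\ref{coords}) defines a function $u_i$ near $x=1$, with
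$$\nabla u_i=2xb_i/\tau(x^2b_i^2),\qquad b_i=b_i(u_i).$$
By (\ref{bb}) these gradients are orthogonal, and at $x=1$ they point along the
$v_i$. So the $u_i$ are coordinates. Writing $p=\sum p_i\nabla u_i$ modulo $x$, we
find $X_{b_i}=0$ and $D_{b_i}=2p_i$. Therefore
\begin{equation}\label{sep}
4p_i^2=-t_i(u_i),\qquad\mbox{where } t_i(u)=J_{b_i(u)b_i(u)} .
\end{equation}
By (\ref{bracket}) and (\ref{bb}), the symmetries $t_i(u)$, for all $i$ and all
constant $u$, are in involution on $\Ha=0$. Their generic joint level sets in
$\Ha=0$ are thus coisotropic, of dimension at least $n$. On such a level set each
$t_i$ is a fixed function of $u$. By (\ref{sep}) the level set lies in a graph
$p_i=S_i'(u_i)$, so it is open in that graph. Hence the $u_i$ separate. Q.E.D.

\subsection{The classification problem for separable systems}
We call a local algebra \emph{axial} if it is generated by elements
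$t_1,\dots,t_k\in\m$ with $t_it_j=0$ for $i\ne j$.

\begin{theorem}\label{criterion}
For the system of $A$ the following are equivalent.
\begin{enumerate}
\item It separates in some coordinates.
\item Near a generic point it separates in infinitely many webs.
\item Every local factor of $A$ is axial.
\end{enumerate}
\end{theorem}
\pf Clearly 2 implies 1. Assume 1, so that a frame exists. Project it to a local
factor and subtract constants. We get generators $w_i\in\m$ with
$w_iw_j=\alpha w_i+\beta w_j$, where $\alpha,\beta$ depend on $i,j$. If $\alpha\ne0$,
then $w_j-\alpha$ is invertible and $w_i=\beta w_j/(w_j-\alpha)$ is a polynomial in
$w_j$. The same applies to $\beta$. So within a minimal generating subset all
products $w_iw_j$ vanish. This proves 3.

Assume 3. In a local factor $A_i\ne\C$ choose a minimal set of generators $t_{ij}$
with vanishing products, and let $t_{ij}^{d_{ij}}$ be the last nonzero power. This
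power spans the socle. If there are several generators, minimality gives
$d_{ij}\ge2$. Multiplying a relation $\sum_jq_j(t_{ij})=0$, with $q_j(0)=0$, by
$t_{ij}$ shows that each $q_j(t_{ij})$ is in the socle. Hence
\begin{equation}\label{dim}
\dim A_i=d_{i1}+1+\sum_{j\ge2}(d_{ij}-1).
\end{equation}
This also holds for $A_i=\C$ if we put $t_{i1}=0$ and $d_{i1}=0$.

Let $\epsilon_i$ be the unit of $A_i$ and put $f_0=\sum_i(c_i\epsilon_i+t_{i1})$ with
distinct constants $c_i$. Let $f_1,f_2,\dots$ be the $t_{ij}$ with $j\ge2$. The
subalgebras $B_l=\C[f_l]$ of $A$ satisfy $\sum_l(\dim B_l-2)=n$, by (\ref{dim}).
For $l\ne l'$ we have $(f_l-c)(f_{l'}-c')=0$ for suitable eigenvalues $c,c'$ of
$f_l,f_{l'}$. Consider
$$\varphi_l(\lambda)=\tau\big(x^2(\lambda-f_l)^{-1}\big).$$
Write it with the minimal polynomial of $f_l$ as denominator. As $x^2$ runs over
$\ker\tau$, the numerator runs over all polynomials of degree at most
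$\dim B_l-2$. So at a generic point $\varphi_l$ has $\dim B_l-2$ simple zeros, none
of them an eigenvalue of $f_l$. To each zero $\lambda$ assign $v=(\lambda-f_l)^{-1}$.

These $n$ elements form a frame. Indeed $\tau(x^2v)=0$ and
$\tau(x^2v^2)=-\varphi_l'(\lambda)\ne0$. For two elements with the same $l$, the last
condition in (\ref{frame}) is the resolvent identity. For different $l$ it holds
because $v-(\lambda-c)^{-1}$ is divisible by $f_l-c$.

It remains to find infinitely many frames. Suppose some $B_l$ has dimension at
least $4$. We may replace $f_l$ by any nearby element of $B_l$, and the resulting
frame contains a M\"obius image of that element. M\"obius orbits have dimension at
most $3$, so infinitely many frames arise. Otherwise all $\dim B_l\le3$. As
$n\ge3$, some factor then has several generators. It follows that $A$ is local
with all $d_{1j}=2$, so that $\m^2$ is the socle. In this case every orthonormal
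basis of $\m\cap\ker\tau(x^2\,\cdot)$, for the form $\tau(x^2bc)$, is a frame.
Now Theorem \ref{webs} gives 2. Q.E.D.

\medskip
For $A=\C^{n+2}$ the zeros of $\varphi_0$ are the cyclidic coordinates of
Example \ref{generic}. For Example \ref{cubic} the criterion reads as follows.

\begin{lemma}\label{fermat}
Suppose the partial derivatives of $C$ are linearly independent. Then $A_C$ is
axial if and only if $C$ is a sum of cubes of $m$ independent linear forms.
\end{lemma}
\pf The ideal $\m^2$ is spanned by $s$ and the $z$-directions. So a minimal set of
generators projects to a basis of the $y$-space. If $t_it_j=0$, then
$\Psi(t_i,t_j,\cdot)=0$, and $C$ is diagonal in this basis. Conversely, if
$C=\sum y_i^3$, the vectors $\partial_{y_i}$ generate $A_C$ and have vanishing
pairwise products. Q.E.D.

\subsection{The role of the signature}
The next lemma concerns the stretched algebras of Sally \cite{Sally}. It holds
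over $\R$ and over $\C$, when the residue field is the ground field.

\begin{lemma}\label{stretched}
A local Frobenius algebra with $\dim\m^2/\m^3\le1$ is axial.
\end{lemma}
\pf If $\m^2=0$, then $\m$ lies in the socle and one generator suffices. Otherwise
choose $t\in\m$ with $t^2\notin\m^3$, so that $\m^2=t^2A$. For $u\in\m$ write
$tu=t^2g$. Then $u-tg$ lies in the annihilator $N$ of $t$. So $t$ and $N$ generate
the algebra. A product of two elements of $N$ lies in $t^2A$, so it is killed by
$N$ as well as by $t$, and it lies in the socle. Multiplication is therefore a
symmetric bilinear form on $N$. A basis that diagonalizes it, together with $t$,
gives the required generators. Q.E.D.

\begin{theorem}\label{signature}
Let $n=n_++n_-\ge3$.
\begin{enumerate}
\item If $\min(n_+,n_-)\le1$, every abundant system of signature $(n_+,n_-)$
separates, near a generic point, in infinitely many complex webs. For a definite
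metric the webs can be chosen real.
\item If $\min(n_+,n_-)\ge2$, there is an abundant system of signature
$(n_+,n_-)$ that separates in no coordinates, real or complex.
\item All complex abundant systems in dimension $n$ are separable if and only
if $n=3$.
\end{enumerate}
\end{theorem}
\pf 1. Take a real algebra as in Lemma \ref{normal}. Its isotropic subspaces have
dimension at most $2$. Consider one of its local factors.

If the residue field is $\C$, the factor contains an element $i$ with $i^2=-1$.
Multiplication by $i$ reverses the sign of the form, so the signature is split and
the real dimension is at most $4$. The complexification is then a sum of two local
algebras of dimension at most $2$, and these are axial.

Suppose the residue field is $\R$, and let $\m^d$ be the last nonzero power of
$\m$. We show that $\dim\m^2/\m^3\le1$. The ideal $\m^j$ is isotropic when $2j>d$,
and it has dimension at least $d-j+1$. Taking $j=d-2$ excludes $d\ge5$. If $d\le2$,
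then $\m^2$ lies in the socle. If $d=3$, then $\m^2$ is isotropic and $\m^3\ne0$,
so the claim holds. If $d=4$, then $I=\m^3$ is a maximal isotropic subspace, of
dimension $2$. Hence $I^\perp/I$ is definite. Elements of $\m$ act on it as
nilpotent self-adjoint operators, so $\m I^\perp\subset I$. The ideal $I^\perp$ has
codimension one in $\m$, say $\m=\R t+I^\perp$. Thus $\m^2\subset\R t^2+\m^3$, as
claimed. Now apply Lemma \ref{stretched} and Theorem \ref{criterion}.

For a definite metric, choose the $f_l$ in the proof of Theorem \ref{criterion}
real. (A factor $\C$ is given conjugate constants $c_i$.) A nonreal zero of
$\varphi_l$ would give conjugate frame vectors $v,\bar v$ with
$\tau(x^2v\bar v)=0$, which definiteness forbids. So the frames and the
coordinates (\ref{coords}) are real.

2. The cubic $C=y_1^2y_2$ is not a sum of two cubes, so $A_C$ is not axial over
$\C$. Its real form has signature $(3,3)$. Take $A=A_C\oplus\R^{n-4}$, and choose
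the signs of $\tau$ on the second summand to reach the signature
$(n_++1,n_-+1)$. The system of $A$ is abundant by Lemma \ref{abundant} and
nonseparable by Theorem \ref{criterion}.

3. For $n\ge4$ use the same example. If a local factor has $\dim\m^2/\m^3\ge2$,
then $\dim\m/\m^2\ge2$ and $\m^3\ne0$, so its dimension is at least $6$. For $n=3$
this is impossible, and Lemma \ref{stretched} applies. Q.E.D.

\medskip
The case $n=3$ recovers the multiseparability theorem of \cite{KKM34}.

\subsection{Hamiltonians that separate in no coordinates}
So far the coordinates were required to separate all potentials of a system at
once. A single potential has additional symmetries, so it might separate in
coordinates that depend on its parameters, or in nonorthogonal coordinates. We now
exclude this for
$$\Ha_C=p_y\cdot p_z+U,\qquad U=y\cdot z+C(y).$$

These Hamiltonians are superintegrable in the ordinary sense. Up to a constant,
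$U(\xi+b)=U+\partial_{b'}U$ with $b'=b-\frac32\Psi_bb$, and $b\mapsto b'$ is a
bijection. So a generic potential of Example \ref{cubic} is a translate of $U$, up
to a factor and an additive constant. Lemma \ref{abundant} and the St\"ackel
transform by the constant potential \cite[Theorem 1]{KKMP} then give $2n-1$
independent second-order constants of the motion for $\Ha_C$. Moreover $\Ha_C$ and
the functions $p_{z_i}p_{z_j}+y_iy_j$ are in involution, and $n$ of them are
independent.

We use the general description of separation due to Benenti and to Kalnins and
Miller \cite{Benenti,KM}. \emph{If the equation $\Ha=E$ of a natural Hamiltonian
separates, with $E$ among the separation constants, then on some open set there
are:}
\begin{itemize}
\item \emph{$r\ge0$ pointwise independent Killing vectors preserving the
potential;}
\item \emph{$n-r$ functions $u_i$, constant along these vectors, whose gradients
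are independent and mutually orthogonal (some may be null);}
\item \emph{a space of second-order constants of the motion whose Killing tensors
$K$ have every $\nabla u_i$ as an eigenvector, and whose $n-r$ corresponding
eigenvalues can be prescribed arbitrarily at a point.}
\end{itemize}

\begin{theorem}\label{single}
Let $C$ be a nonsingular cubic form in $m\ge2$ variables. The equation $\Ha_C=E$
separates in some coordinates, orthogonal or not, if and only if $C$ is a sum of
$m$ cubes of linear forms.
\end{theorem}
\pf Sufficiency follows from Lemma \ref{fermat} and Theorem \ref{criterion}. For
necessity let $Z=Z^\perp\subset\E$ be the space of $z$-directions. The tensor $\Psi$
vanishes when one argument is in $Z$, and
$$\nabla U=\xi+\nabla C,\qquad\nabla C=-\tfrac32\Psi_\xi\xi=\sum C_i\,\partial_{z_i},$$
where $C_i=\partial C/\partial y_i$. Since $C$ is nonsingular, the $C_i$ form a
regular sequence. So a relation $\sum h_iC_i=0$ with $h_i$ homogeneous of degree
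less than $2$ is trivial. In degree $2$ it has the form
$h_i=\sum_j\kappa_{ij}C_j$ with constants $\kappa_{ij}=-\kappa_{ji}$.

\emph{Killing vectors.} Let $b+\Lambda\xi$, with $\Lambda$ skew, preserve $U$. The
terms of degree one give $b=0$. Then $\la\Lambda\xi,\nabla C\ra=0$ is a linear
relation among the $C_i$, so $\Lambda\xi\in Z$.

\emph{Killing tensors.} Let $K$ belong to a constant of the motion, so that
$K\nabla U$ is a gradient. Split $K=K_0+K_1+K_2$ by degree in $\xi$. The Killing
equation gives $K_2\xi=0$. So the top term $K_2\nabla C$ is a homogeneous gradient
orthogonal to $\xi$, and it vanishes. Hence
$K_2\partial_{z_i}=\sum_j\kappa_{ij}C_j$ with constant vectors $\kappa_{ij}$. Pairing
with $\xi$ gives the linear relation $\sum_j\la\kappa_{ij},\xi\ra C_j=0$. Thus
$K_2Z=0$.

Next write $k(u;w,v)=\la(\nabla_uK_1)w,v\ra$. The cyclic sum of $k$ is zero, and
the condition that $K_1\xi+K_0\nabla C$ be a gradient reads
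$$k(u;w,v)-k(w;u,v)=3\Psi(u,K_0w,v)-3\Psi(K_0u,w,v).$$
Adding the same equation with $v,w$ exchanged, we get
$$k(u;w,v)=\Psi(u,K_0w,v)+\Psi(u,w,K_0v)-2\Psi(K_0u,w,v).$$
Consequently, for $w\in Z$,
\begin{equation}\label{key}
Kw\equiv K_0w\pmod Z,\qquad\la(\nabla_uK)w,v\ra=\Psi(u,Kw,v).
\end{equation}

\emph{The separation is orthogonal.} Let $F_\xi\subset Z$ be the span of the $r$
Killing vectors at $\xi$. The $\nabla u_i$ form an orthogonal basis of
$F_\xi^\perp\supset Z$, and the null ones among them span its radical $F_\xi$. Let
$Z_0$ be the set of $w\in Z$ such that $Kw\in Z$ for all tensors $K$ of the
separation. By (\ref{key}), $Z_0$ does not depend on $\xi$. It contains $F_\xi$,
which is spanned by eigenvectors. Conversely let $w=\sum w_i\nabla u_i$ lie in
$Z_0$. Since the eigenvalues are arbitrary, each $w_i\nabla u_i$ lies in $Z$ and so
is null. Thus $w\in F_\xi$, and $F_\xi=Z_0$ is constant. But $F_\xi\perp\xi$ for all
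$\xi$ in an open set. Hence $r=0$.

\emph{The cubic is diagonal.} Let $e_i$ be the unit coordinate vectors of the
orthogonal web. Fix a point and distinct indices $i,j,l$. Choose $K$ with
eigenvalues $\rho_l=1$ and $\rho_h=0$ for $h\ne l$ at this point. For $h\ne j$,
$$\la(\nabla_{e_i}K)e_h,e_j\ra=(\rho_h-\rho_j)\la\nabla_{e_i}e_h,e_j\ra=0 ,$$
because $\la\nabla_{e_i}e_l,e_j\ra=0$ in an orthogonal web. For $h=j$ the Killing
equation gives
$$\la(\nabla_{e_i}K)e_j,e_j\ra=-2\la(\nabla_{e_j}K)e_i,e_j\ra=0,$$
because $\rho_i=\rho_j$. So (\ref{key}) yields $\la w,e_l\ra\Psi(e_i,e_l,e_j)=0$ for
all $w\in Z$. As $e_l$ is not null, it is not in $Z^\perp$, and
$\Psi(e_i,e_l,e_j)=0$. This says that the $e_i$ form a frame of $A_C$ at $x=1$. By
Theorems \ref{webs} and \ref{criterion}, $A_C$ is axial, and Lemma \ref{fermat}
applies. Q.E.D.

\begin{example}\rm
The cubic $y_1^3+y_2^3+y_3^3+\mu y_1y_2y_3$ is nonsingular when $\mu^3\ne-27$. For
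$\mu=1$ its Hessian is $218y_1y_2y_3-6(y_1^3+y_2^3+y_3^3)$, which is again
nonsingular. The Hessian of a sum of three cubes is a product of linear forms. So
the Hamiltonian (\ref{six}) separates in no coordinates.
\end{example}

\section{The quadratic algebra and canonical transformations}
Fix $a\in A$. Let $\cal R$ be the algebra of functions on $\Ha=0$ generated by the
$J_{bc}$ and by the determinants $\det({\bf v}_b,{\bf v}_c,{\bf v}_d)$, which account
for their brackets. A product of two determinants is a cubic polynomial in the
$J_{bc}$, so this is the quadratic algebra of the system, closing at order six.

We say that a system is of \emph{B\^ocher type} if its algebra is
$\bigoplus_i\C[t]/(t^{N_i})$ for a partition $n+2=\sum N_i$. These are the
confluent forms of Example \ref{generic}. They are separable, by
Theorem \ref{criterion}.

\begin{theorem}\label{canonical}
Let $A=\bigoplus A_i$ have local factors of dimensions $N_i$, and let $a=\sum a_i$
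be invertible. Choose $\lambda_i\in A_i$ with $\lambda_i^2=-a_i$ and put
$\theta_i=\tau(\lambda_i)$. Then the Poisson algebra $\cal R$ depends, up to
isomorphism, only on the pairs $(N_i,\theta_i)$. Near a generic point of $\Ha=0$
there is an algebraic canonical transformation that carries this hypersurface, and
$\cal R$, to those of a system of B\^ocher type with partition $(N_i)$.
\end{theorem}
\pf Consider
$$M=\begin{pmatrix}D&-X\\P&-D\end{pmatrix}\in
{\cal O}=\{M\in s\ell(2,A):\det M=a\},$$
and identify $s\ell(2,A)$ with its dual by $\frac12\tau\circ\tr$. By (\ref{sl2}), the
map $(x,p)\mapsto M$ is Poisson. It is a finite covering of the part of $\cal O$
where $X$ is invertible. The group $G=SL(2,\C)$ acts on $\cal O$ with moment map
$\mu=\tau(M)$, and $\mu=0$ is the condition ${\bf v}_1=0$. The image of $M$ in each
residue field is nonzero, so $X$ is invertible at a generic point of every
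$G$-orbit. By the first fundamental theorem for $SO(3)$, it follows that $\cal R$
is the algebra of $G$-invariant regular functions on $\mu^{-1}(0)$.

We claim that the symplectic $G$-variety $\cal O$, with its moment map, depends only
on the pairs $(N_i,\theta_i)$. It is a product over the local factors, so assume
that $A$ is local of dimension $N$. Put $h={\rm diag}(1,-1)$. If $N=1$, then $\mu$
identifies $\cal O$ with the orbit of $\theta h$.

Let $N\ge2$. Modulo $\m$, every $M$ is $G$-conjugate to $\lambda h$. Hence
${\cal O}=G\times_T{\cal N}$, where $T$ is the diagonal torus and $\cal N$ consists of
the $M\in{\cal O}$ congruent to $\lambda h$. Each element of $\cal N$ can be written
uniquely as
$$M_0=\begin{pmatrix}\lambda-\beta\zeta&\beta\\
2\lambda\zeta-\beta\zeta^2&\beta\zeta-\lambda\end{pmatrix},\qquad\beta,\zeta\in\m .$$
Indeed $\zeta=(M_0)_{21}/(\lambda+(M_0)_{11})$. We have $M_0=\nu\lambda h\nu^{-1}$ with
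$$\nu=\begin{pmatrix}1&0\\\zeta&1\end{pmatrix}
\begin{pmatrix}1&-\beta/2\lambda\\0&1\end{pmatrix},$$
so $\cal O$ is a single coadjoint orbit of $SL(2,A)$. Up to a universal constant,
its symplectic form pulls back to $G\times{\cal N}$ as $d\vartheta$, where for
$\gamma\in G$
$$\vartheta=\tau\tr\big(\lambda h\,(\gamma\nu)^{-1}d(\gamma\nu)\big)
=\tr\big(\tau(M_0)\,\gamma^{-1}d\gamma\big)+\tau(\beta\,d\zeta).$$

Let $\sigma$ span the socle, so that $\tau(\sigma)\ne0$. The pairing
$\tau(\beta\zeta)$ on $\m$ has radical $\C\sigma$. Choose dual linear coordinates
$\beta_k,\zeta_k$, $1\le k\le N-2$, on $\m/\C\sigma$, and put
$$\mu_+=\tau(\beta),\qquad\mu_-=\tau(2\lambda\zeta-\beta\zeta^2).$$
Adding $c\sigma$ to $\beta$ changes only $\mu_+$, by a nonzero constant times $c$.
Adding $c\sigma$ to $\zeta$ changes only $\mu_-$, in the same way. So
$\beta_k,\zeta_k,\mu_\pm$ are global coordinates on $\cal N$. The torus acts with
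weight $2$ on $\beta_k,\mu_+$ and with weight $-2$ on $\zeta_k,\mu_-$. Moreover
$$\tau(\beta\,d\zeta)=\sum\beta_k\,d\zeta_k,\qquad
\tau(M_0)=\begin{pmatrix}\theta-\sum\beta_k\zeta_k&\mu_+\\
\mu_-&\sum\beta_k\zeta_k-\theta\end{pmatrix},$$
and $\mu=\gamma\,\tau(M_0)\gamma^{-1}$. These formulas involve only $N$ and $\theta$,
which proves the claim and the statement about $\cal R$.

Every pair $(N,\theta)$ that occurs is realized by $\C[t]/(t^N)$, with $\tau$ the
coefficient of $t^{N-1}$. Take $\lambda=1+\theta t^{N-1}$ if $N\ge2$, and
$\lambda=\theta$ if $N=1$. So $\cal O$ is isomorphic to the orbit of a system of
B\^ocher type, by a symplectic map preserving $X_1,D_1,P_1$. At a generic point of
any $G$-orbit both elements $X$ are invertible, and there the map lifts locally to
the variables $(x,p)$. Since it preserves $X_1$ and $D_1$, it descends to the
$2n$-dimensional phase spaces. Since it preserves $P_1$, it matches the
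hypersurfaces $\Ha=0$. Q.E.D.

\medskip
The transformation need not preserve the order of a symmetry, and for a
nonseparable system it cannot be a point transformation. For example, every $A_C$
is local, so the generic algebras $\cal R$ of Example \ref{cubic} are those of the
isotropic oscillator $C=0$, whatever the cubic.

Pulling back the separation constants (\ref{sep}) shows that every abundant system
with invertible $a$ is Liouville integrable by symmetries polynomial in the
momenta. The program of \cite{KKMP} therefore survives in higher dimensions if it
is based on the quadratic algebra instead of on separable coordinates: for
invertible parameters B\^ocher's partitions already supply all the algebras. We
have not treated noninvertible $a$, or the operator version of
Theorem \ref{canonical}.

\begin{thebibliography}{99}
\bibitem{Benenti} S.~Benenti, Separability structures on Riemannian manifolds,
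Lecture Notes in Math. 836, Springer (1980), 512--538; Intrinsic characterization
of the variable separation in the Hamilton-Jacobi equation, J. Math. Phys. 38
(1997), 6578--6602.
\bibitem{Boalch} P.~Boalch, Symplectic manifolds and isomonodromic deformations,
Adv. Math. 163 (2001), 137--205.
\bibitem{Bocher} M.~B\^ocher, \emph{Ueber die Reihenentwickelungen der
Potentialtheorie}, Teubner, Leipzig, 1894.
\bibitem{BKM} A.~V.~Bolsinov, A.~Yu.~Konyaev and V.~S.~Matveev, Orthogonal
separation of variables for spaces of constant curvature, Forum Math. 37 (2025).
\bibitem{CK} J.~J.~Capel and J.~M.~Kress, Invariant classification of second-order
conformally flat superintegrable systems, J. Phys. A 47 (2014), 495202.
\bibitem{KKM12} E.~G.~Kalnins, J.~M.~Kress and W.~Miller, Jr., Second order
superintegrable systems in conformally flat spaces I, II, J. Math. Phys. 46
(2005), 053509, 053510.
\bibitem{KKM34} E.~G.~Kalnins, J.~M.~Kress and W.~Miller, Jr., Second order
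superintegrable systems in conformally flat spaces III, IV, J. Math. Phys. 46
(2005), 103507; 47 (2006), 043514.
\bibitem{KKMP} E.~G.~Kalnins, J.~M.~Kress, W.~Miller, Jr. and S.~Post,
Laplace-type equations as conformal superintegrable systems, Adv. Appl. Math. 46
(2011), 396--416.
\bibitem{KM} E.~G.~Kalnins and W.~Miller, Jr., Killing tensors and nonorthogonal
variable separation for Hamilton-Jacobi equations, SIAM J. Math. Anal. 12 (1981),
617--629.
\bibitem{KSV1} J.~Kress, K.~Sch\"obel and A.~Vollmer, An algebraic geometric
foundation for a classification of second-order superintegrable systems in
arbitrary dimension, J. Geom. Anal. 33 (2023); arXiv:1911.11925.
\bibitem{KSV2} J.~Kress, K.~Sch\"obel and A.~Vollmer, Algebraic conditions for
conformal superintegrability in arbitrary dimension, Commun. Math. Phys. 405
(2024); arXiv:2006.15696.
\bibitem{Kuznetsov} V.~B.~Kuznetsov, Quadrics on real Riemannian spaces of constant
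curvature: separation of variables and connection with Gaudin magnet, J. Math.
Phys. 33 (1992), 3240--3254.
\bibitem{LC} T.~Levi-Civita, Sulla integrazione della equazione di Hamilton-Jacobi
per separazione di variabili, Math. Ann. 59 (1904), 383--397.
\bibitem{Miller} W.~Miller, Jr., Second order superintegrable systems in three
dimensions, SIGMA 1 (2005), 015.
\bibitem{Pol} A.~Polishchuk, Moduli of curves as moduli of $A_\infty$-structures,
Duke Math. J. 166 (2017), 2871--2924.
\bibitem{Sally} J.~D.~Sally, Stretched Gorenstein rings, J. London Math. Soc. 20
(1979), 19--26.
\bibitem{SV} K.~Sch\"obel and A.~P.~Veselov, Separation coordinates, moduli spaces
and Stasheff polytopes, Commun. Math. Phys. 337 (2015), 1255--1274.
\bibitem{Sklyanin} E.~K.~Sklyanin, Separation of variables in the Gaudin model,
J. Soviet Math. 47 (1989), 2473--2488.
\bibitem{V1} A.~Vollmer, Manifolds with a commutative and associative product
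structure that encodes superintegrable Hamiltonian systems, arXiv:2411.06418.
\bibitem{V2} A.~Vollmer, Second-order superintegrable systems from semi-simple and
nilpotent Frobenius structures, arXiv:2601.01978.
\end{thebibliography}
\end{document}
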